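\documentclass[11pt]{amsart}
\usepackage{mathrsfs,amsthm,amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}

\newcommand{\U}{{\mathscr U}}
\newcommand{\V}{{\mathscr V}}
\newcommand{\W}{{\mathscr W}}
\newcommand{\B}{{\mathscr B}}
\newcommand{\F}{{\mathscr F}}
\newcommand{\K}{{\mathscr K}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\rest}{{\upharpoonright}}
\newcommand{\inv}{^{-1}}
\newcommand{\sm}{\setminus}

\title{On the existence of quasi-selective ultrafilters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Quasi-selective ultrafilters lie between selective ultrafilters and
P-points. We show that their existence is equivalent to that of
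neither class. They exist in the Miller model, which has no selective
ultrafilters, and it is consistent that there are P-points but no
quasi-selective ultrafilters.
\end{abstract}
\maketitle

\setcounter{section}{-1}
\section{Introduction}

\subsection{Special ultrafilters}
A non-principal ultrafilter $\U$ on $\omega$ is a \emph{P-point} iff
for any countably many members of $\U$ there is a member of $\U$ which
is almost contained in each of them. It is \emph{selective} iff every
colouring of the pairs of natural numbers with two colours has a
homogeneous set in $\U$. Both kinds exist under the continuum
hypothesis CH, but ZFC alone does not provide them: \textsc{Kunen}
\cite{Kun76} found a model without selective ultrafilters, and
\textsc{Shelah} one without P-points (see \cite{Wim82} and
\cite[Chapter~VI]{She98}).

\subsection{Quasi-selective ultrafilters}
\textsc{Blass}, \textsc{Di Nasso} and \textsc{Forti} \cite{BDF12}
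called an ultrafilter \emph{quasi-selective} iff every function below
the identity is nondecreasing on one of its members. They proved that
such ultrafilters exist iff there is an \emph{asymptotic numerosity},
a notion of size for sets of tuples of natural numbers which refines
asymptotic density and takes values in an ordered semiring. They also
showed that
\begin{equation}\label{eq:chain}
\text{selective}\ \Longrightarrow\ \text{quasi-selective}\
\Longrightarrow\ \text{P-point},
\end{equation}
and that the three classes are distinct under CH. Further classes in
this region were separated by \textsc{Jin} \cite{Jin20}, under CH or
Martin's Axiom.

\subsection{The existence problem}
These separations take place in universes where all the classes are
non-empty. They leave open whether the \emph{existence} of
quasi-selective ultrafilters is equivalent to that of selective
ultrafilters, or to that of P-points. As far as we know, neither
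equivalence has been ruled out. We will refute both.

\subsubsection{Without selective ultrafilters}
We will prove that there are quasi-selective ultrafilters in the Miller
model, where no ultrafilter is selective or even rapid
(Theorem~\ref{thm:miller}). It is classical that P-points are preserved
by Miller forcing \cite{Mil84} and by limits of countable support
iterations of proper forcings \cite{BS87}. We establish both facts for
quasi-selective ultrafilters. The arguments follow the pattern of those
for P-points, in that a new object is pieced together from
approximations in smaller models. The additional difficulty is that
nondecreasing pieces need not fit together to a nondecreasing function.
We meet it by using approximations whose limit along the ultrafilter
is as small as possible.

\subsubsection{Without quasi-selective ultrafilters}
We will also construct a model with a P-point and no quasi-selective
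ultrafilter (Theorem~\ref{thm:noqs}). Here we use the method by which
\textsc{Shelah} obtained a model with a unique P-point up to
isomorphism \cite[Chapter~XVIII, \S4]{She98}. In that model the
surviving P-point is selective. We let an arbitrary P-point survive,
and choose it in advance so that it is not nearly coherent with any
quasi-selective ultrafilter of the extension.

\subsection{Overview}
Section~\ref{sec:preservation} contains the two preservation results
and their application to the Miller model. In Section~\ref{sec:killing}
we destroy all P-points which are not nearly coherent with a given one,
and in Section~\ref{sec:noqs} we choose the given P-point. These two
sections do not depend on the first. We close with some problems in
Section~\ref{sec:problems}.

\subsection{Formal definitions}
All our ultrafilters are non-principal ultrafilters on $\omega$. We put
\[
\B:=\{f\in\omega^\omega: f(n)\le n\text{ for all }n\}.
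\]

\begin{defn}
An ultrafilter $\U$ is \emph{quasi-selective} iff each $f\in\B$ is
nondecreasing on some $A\in\U$.
\end{defn}

Let us recall why (\ref{eq:chain}) holds. For the first implication,
colour a pair $m<n$ according to whether $f(m)\le f(n)$. For the second,
let $\omega=A_0\supseteq A_1\supseteq\cdots$ be in $\U$ and put
$f(n):=\max\{k\le n:n\in A_k\}$. This function is unbounded on each
$A\in\U$. If it is nondecreasing on $A$, then $A$ is almost contained
in every $A_k$.

\begin{defn}
An \emph{interval map} is a nondecreasing surjection
$\pi:\omega\to\omega$. Its fibres, which are finite intervals, are the
\emph{$\pi$-blocks}. We write $\pi(\U):=\{A:\pi\inv[A]\in\U\}$.
Ultrafilters $\U$ and $\W$ are \emph{nearly coherent} iff
$\pi(\U)=\pi(\W)$ for some interval map $\pi$.
\end{defn}

Admitting arbitrary finite-to-one maps leads to the same notion
\cite{Bla86}.

\subsection{Notation and forcing conventions}\label{sec:notation}
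We identify $n$ with $\{0,\dots,n-1\}$, and $A\subseteq^*B$ means that
$A\sm B$ is finite. If $p$ is a tree and $t\in p$, then $p[t]$ is the
tree of all nodes of $p$ comparable with $t$. Branches are infinite.

Stronger conditions are smaller. The letter $N$ always stands for a
countable elementary submodel of a sufficiently large $H(\theta)$.
An extension is \emph{bounding} iff each of its functions in
$\omega^\omega$ is dominated by one from the ground model, and a forcing
is bounding iff all its generic extensions are. A forcing
\emph{preserves} an ultrafilter $\W$ iff $\W$ generates an ultrafilter
in each of its generic extensions. All iterations have countable
support and proper iterands. We use the following standard facts; see
\cite{Abr10,BJ95,She98}, and \cite{BS87} for (F3).

\begin{itemize}
\item[(F1)] Such an iteration is proper. If its length has uncountable
cofinality, then each real, and hence each countable sequence of
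reals, appears at an intermediate stage.
\item[(F2)] If all iterands are bounding, then so is the iteration.
\item[(F3)] If a proper forcing preserves a P-point $\W$, then $\W$
generates a P-point in the extension. If each iterand preserves the
P-point generated by $\W$, then the iteration preserves $\W$.
\item[(F4)] If CH holds, the length is $\omega_2$, and each iterand is
forced to have size at most the continuum, then the iteration has the
$\aleph_2$-chain condition and CH holds at all intermediate stages.
\end{itemize}

\section{Preserving quasi-selectivity}\label{sec:preservation}

\emph{Miller forcing} consists of the non-empty trees
$p\subseteq\omega^{<\omega}$ in which every node has an extension with
infinitely many immediate successors, ordered by inclusion. It is
proper \cite{Mil84}. The \emph{Miller model} arises by iterating it
$\omega_2$ times over a model of CH.

\begin{thm}\label{thm:miller}
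In the Miller model, every quasi-selective ultrafilter of the ground
model generates a quasi-selective ultrafilter. Thus, in that model
there are quasi-selective ultrafilters but no selective ones.
\end{thm}

For the rest of this section we fix a quasi-selective ultrafilter $\U$
in the ground model $V$.

\begin{defn}
A forcing \emph{strongly preserves} $\U$ iff it forces that every
$f\in\B$ is nondecreasing on some member of $\U$.
\end{defn}

This says precisely that $\U$ generates a quasi-selective ultrafilter.
Indeed, if the characteristic function of $X\sm\{0\}$ is nondecreasing
on $A\in\U$, then $A$ is almost contained in $X$ or in its complement.

For a function $g\in\B$, in $V$ or in an extension, we put
$\lim g:=c$ if $g$ has the constant value $c$ on a member of $\U$, and
$\lim g:=\infty$ if there is no such $c$. The possible values form the
well-ordered set $\omega\cup\{\infty\}$. If $g$ is nondecreasing on
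$Y\in\U$, then $\lim g=\sup g[Y]$. The following observation tells us
when we may switch from one function to another.

\begin{lem}\label{lem:splice}
Let $g,h\in\B$, $Y\in\U$ and $i\in\omega$. Assume that
\begin{enumerate}
\item $g$ is nondecreasing on $Y$, and $h\rest i=g\rest i$;
\item on $Y\sm i$, the function $h$ is nondecreasing and at least
$\min(i,\lim g)$.
\end{enumerate}
Then $h$ is nondecreasing on $Y$.
\end{lem}

\begin{proof}
The function $h$ is nondecreasing on $Y\cap i$ and on $Y\sm i$. For
$m\in Y\cap i$ we have $h(m)=g(m)\le\min(i,\lim g)$, because
$g(m)\le m<i$ and $g(m)\le\sup g[Y]$.
\end{proof}

Theorem~\ref{thm:miller} will be derived from two propositions, one for
successor steps and one for limit steps.

\begin{prop}\label{prop:step}
Miller forcing strongly preserves $\U$.
\end{prop}

\begin{proof}
Let $p$ force $\dot f\in\B$. By the usual fusion argument we may assume
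that each node of $p$ has one or infinitely many immediate successors,
and that $p[s^\frown n]$ decides $\dot f\rest n$ whenever $s$ is a
splitting node and $s^\frown n\in p$. There are only finitely many
possible values for each $\dot f\rest i$. So \textsc{K\H{o}nig}'s Lemma
yields, for every splitting node $s$, a function $g_s\in\B$ such that
for each $i$ there are infinitely many immediate successors $t$ of $s$
with $p[t]\Vdash\dot f\rest i=g_s\rest i$.

Let $S$ be the set of those splitting nodes $s$ which satisfy
$\lim g_s\le\lim g_t$ for all splitting nodes $t\supseteq s$. Every node
has an extension in $S$: among its splitting extensions $s$ take one
with least $\lim g_s$. Hence for $s\in S$ we can choose nodes
$s^i\in S$, $i\in\omega$, extending pairwise distinct immediate
successors of $s$, such that
\begin{equation}\label{eq:decide}
p[s^i]\Vdash\dot f\rest i=g_s\rest i.
\end{equation}
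Some condition below $p[s^i]$ forces $\dot f\rest i=g_{s^i}\rest i$.
Together with $s\in S$, this gives
\begin{equation}\label{eq:agree}
g_{s^i}\rest i=g_s\rest i\qquad\text{and}\qquad
\lim g_s\le\lim g_{s^i}.
\end{equation}

As $\U$ is quasi-selective and a P-point, there is $B\in\U$ such that
each $g_s$ is nondecreasing on a cofinite subset of $B$. For $s\in S$
and $i\in\omega$ pick $k(s,i)>i$ such that on $B\sm k(s,i)$ the function
$g_s$ is nondecreasing and at least $\min(i,\lim g_s)$. Fix $s_0\in S$,
put $S_0:=\{s_0\}$ and $n_0:=k(s_0,0)$, and continue by
\[
S_{j+1}:=S_j\cup\{s^{n_j}:s\in S_j\},\qquad
n_{j+1}:=\max\{k(s,n_j):s\in S_{j+1}\}.
\]
Let $J$ be the set of even or the set of odd numbers, chosen so that
\[
Y:=B\sm\Big(n_0\cup\bigcup_{j\in J}[n_j,n_{j+1})\Big)\in\U.
\]

Any finite or infinite sequence $j_1<j_2<\cdots$ in $J$ determines nodes
$s_l:=(s_{l-1})^{n_{j_l}}$. By induction, $s_l\in S_{j_l+1}$. We claim
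that each $g_{s_l}$ is nondecreasing on $Y$. For $l=0$ this follows from
$Y\subseteq B\sm n_0$. For $l>0$ we have
\[
Y\sm n_{j_l}\subseteq B\sm n_{j_l+1}\subseteq B\sm k(s_l,n_{j_l}).
\]
By (\ref{eq:agree}) and the induction hypothesis, Lemma~\ref{lem:splice}
applies to $g=g_{s_{l-1}}$, $h=g_{s_l}$ and $i=n_{j_l}$, which proves
the claim.

Let $q$ consist of the initial segments of all nodes $s_l$ obtained in
this way. Then $q$ is a condition below $p$. Each of its branches, in
particular the generic one, is the union of the nodes $s_l$ belonging
to an infinite sequence $j_1<j_2<\cdots$. By (\ref{eq:decide}), the
value of $\dot f$ then agrees with $g_{s_l}$ below $n_{j_{l+1}}$, for
every $l$. So $q$ forces that $\dot f$ is nondecreasing on $Y$.
\end{proof}

\begin{prop}\label{prop:limit}
Let $(\PP_\alpha)_{\alpha\le\delta}$ be a countable support iteration of
proper forcings, where $\delta$ is a limit ordinal. If each
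$\PP_\alpha$ with $\alpha<\delta$ strongly preserves $\U$, then so does
$\PP_\delta$.
\end{prop}

We prepare the proof by two lemmas. Assume the hypothesis of the
proposition and fix a $\PP_\delta$-name $\dot f$ for a member of $\B$.
Let $\alpha<\delta$ and let $G_\alpha$ be $\PP_\alpha$-generic over $V$.
For $\alpha\le\beta\le\delta$ we write $\PP_\beta/G_\alpha$ for the set
of $p\in\PP_\beta$ with $p\rest\alpha\in G_\alpha$. For
$p\in\PP_\delta/G_\alpha$ we define, in $V[G_\alpha]$,
\[
T_\alpha(p):=\{\sigma\in\omega^{<\omega}:
r\Vdash\sigma\subseteq\dot f\text{ for some }r\le p\text{ in }
\PP_\delta/G_\alpha\}.
\]
Here $\Vdash$ is the forcing relation of $\PP_\delta$ in $V$.
By genericity of $G_\alpha$, every member of $\PP_\delta/G_\alpha$ has
extensions in $\PP_\delta/G_\alpha$ deciding arbitrarily long initial
segments of $\dot f$. So $T_\alpha(p)$ is a finitely branching tree
without terminal nodes, and its branches belong to $\B$. A branch
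$g\in V[G_\alpha]$ will be called \emph{minimal} iff $\lim g$ is least
among all branches in $V[G_\alpha]$.

\begin{lem}\label{lem:approx}
Let $\alpha<\beta<\delta$. In $V[G_\alpha]$, let
$p\in\PP_\delta/G_\alpha$, let $g$ be a minimal branch of $T_\alpha(p)$,
and let $i\in\omega$. There are $p^i\le p$ in $\PP_\delta/G_\alpha$ and
$A_i\in\U$ such that
\begin{enumerate}
\item $p^i\Vdash\dot f\rest i=g\rest i$;
\item $p^i\rest\beta$ forces, in $\PP_\beta/G_\alpha$, that
$T_\beta(p^i)$ has a minimal branch which is nondecreasing and at least
$\min(i,\lim g)$ on $A_i$.
\end{enumerate}
\end{lem}

\begin{proof}
Take $r\le p$ in $\PP_\delta/G_\alpha$ forcing
$\dot f\rest i=g\rest i$. Consider a generic $G_\beta$ which extends
$G_\alpha$ and contains $r\rest\beta$, and a minimal branch
$h\in V[G_\beta]$ of $T_\beta(r)$.

We show that $\lim h\ge\lim g$. Suppose that $h$ has the constant value
$c$ on $A\in\U$. Since $T_\beta(r)\subseteq T_\alpha(p)$, the tree
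\[
\{\sigma\in T_\alpha(p):\sigma(m)=c\text{ for all }m\in A\cap|\sigma|\}
\]
is infinite. It is finitely branching and lies in $V[G_\alpha]$, so it
has a branch there. The minimality of $g$ now gives $\lim g\le c$.

As $\PP_\beta$ strongly preserves $\U$, the function $h$ is nondecreasing
on a member of $\U$. After the removal of finitely many points, $h$ is
also at least $\min(i,\lim g)$ on that set. So there are
$u\le r\rest\beta$ in $\PP_\beta/G_\alpha$ and $A_i\in\U$ such that $u$
forces $T_\beta(r)$ to have a minimal branch with these two properties
on $A_i$. Put $p^i:=u\cup r\rest[\beta,\delta)$.

It remains to note that $T_\beta(p^i)=T_\beta(r)$ whenever
$u\in G_\beta$. Indeed, if $r'\le r$ is in $\PP_\delta/G_\beta$ and
$u'\in G_\beta$ is below $u$ and $r'\rest\beta$, then
$u'\cup r'\rest[\beta,\delta)$ is a common extension of $r'$ and $p^i$
in $\PP_\delta/G_\beta$.
\end{proof}

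Now let $N$ contain $\U$, the iteration and $\dot f$, and let $Y\in\U$
be almost contained in every member of $\U\cap N$. Recall that for
$\alpha\in N\cap\delta$ the model $N[G_\alpha]$ is elementary in the
$H(\theta)$ of $V[G_\alpha]$, and that $N[G_\alpha]\cap V=N$ if
$G_\alpha$ contains an $N$-generic condition. In $V[G_\alpha]$, call $p$
\emph{$\alpha$-good} iff $p\in N\cap(\PP_\delta/G_\alpha)$ and
$T_\alpha(p)$ has a minimal branch which lies in $N[G_\alpha]$ and is
nondecreasing on $Y$.

\begin{lem}\label{lem:good}
Let $\alpha<\beta$ be in $N\cap\delta$, let $G_\alpha$ contain an
$N$-generic condition, let $p$ be $\alpha$-good, and let $n\in\omega$.
There is $p'\le p$ in $N\cap(\PP_\delta/G_\alpha)$ such that
\begin{enumerate}
\item $p'$ forces that $\dot f$ is nondecreasing on $Y\cap n$;
\item $p'$ is $\beta$-good for every generic $G_\beta$ which extends
$G_\alpha$ and contains $p'\rest\beta$.
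\end{enumerate}
\end{lem}

\begin{proof}
Let $g\in N[G_\alpha]$ witness that $p$ is $\alpha$-good. By
elementarity, $N[G_\alpha]$ contains a sequence
$(p^i,A_i)_{i\in\omega}$ as in Lemma~\ref{lem:approx}.

There is $Z\in\U$ such that $Z\sm i\subseteq A_i$ for infinitely many
$i$. To see this, use that $\U$ generates a P-point in $V[G_\alpha]$,
and take $B\in\U$ almost contained in all $A_i$. Choose
$m_0<m_1<\cdots$ with $B\sm m_{j+1}\subseteq A_{m_j}$. Then take
$Z\subseteq B$ in $\U$ which misses $[m_j,m_{j+1})$ for all even $j$ or
for all odd $j$.

By elementarity we find such a $Z$ in $N[G_\alpha]$, hence in $N$.
Therefore $Y\subseteq^*Z$, and we can fix $i\ge n$ with
$Y\sm i\subseteq A_i$. Put $p':=p^i$. Both $p'$ and $A_i$ belong to
$N[G_\alpha]\cap V=N$, and (1) holds as $p'$ forces
$\dot f\rest i=g\rest i$.

Let $G_\beta$ be as in (2). By the choice of $p^i$ and elementarity,
$N[G_\beta]$ contains a minimal branch $h$ of $T_\beta(p')$ which is
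nondecreasing and at least $\min(i,\lim g)$ on $A_i$, and so on
$Y\sm i$. Every branch of $T_\beta(p')$ begins with $g\rest i$.
By Lemma~\ref{lem:splice}, $h$ is nondecreasing on $Y$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:limit}]
By (F1) we may assume that there is a sequence
$0=\delta_0<\delta_1<\cdots$ cofinal in $\delta$. Let $\dot f$ be as
above and $p\in\PP_\delta$. Choose $N$ so that it also contains $p$ and
this sequence. Take a minimal branch $g\in N$ of $T_0(p)$, and choose
$Y$ as above inside a set on which $g$ is nondecreasing. Then $p$ is
$0$-good.

We use the Properness Extension Lemma \cite[Section~2]{Abr10}: if
$\alpha<\beta$ are in $N$, and an $N$-generic $q\in\PP_\alpha$ forces
that $\dot r\in\PP_\beta\cap N$ and
$\dot r\rest\alpha\in\dot G_\alpha$, then some $N$-generic
$q'\in\PP_\beta$ with $q'\rest\alpha=q$ forces
$\dot r\in\dot G_\beta$.

We construct $N$-generic conditions $q_n\in\PP_{\delta_n}$ and names
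$\dot p_n$ such that $q_n$ forces $\dot p_n$ to be $\delta_n$-good.
Let $q_0$ be trivial and $\dot p_0:=\check p$. Given $q_n$ and
$\dot p_n$, let $\dot p_{n+1}$ be a $\PP_{\delta_n}$-name, below $q_n$,
for the condition which Lemma~\ref{lem:good} yields from $\delta_n$,
$\delta_{n+1}$, $\dot p_n$ and $n$. Then take an $N$-generic
$q_{n+1}\in\PP_{\delta_{n+1}}$ with $q_{n+1}\rest\delta_n=q_n$ which
forces $\dot p_{n+1}\rest\delta_{n+1}$ into the generic filter.
By Lemma~\ref{lem:good}(2), it forces that $\dot p_{n+1}$ is
$\delta_{n+1}$-good.

The condition $q:=\bigcup_n q_n\in\PP_\delta$ forces that the
$\dot p_n$ decrease and that
$\dot p_m\rest\delta_m\in\dot G_{\delta_m}$ for all $m$. So it forces
$\dot p_n\rest\delta_m\in\dot G_{\delta_m}$ for all $n$ and $m$, and
hence, as usual at an inverse limit, $\dot p_n\in\dot G_\delta$ for
all $n$. Thus $q$ is compatible with $p$, and by
Lemma~\ref{lem:good}(1) it forces that $\dot f$ is nondecreasing on $Y$.
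\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:miller}]
By induction on $\alpha\le\omega_2$, the $\alpha$-th stage of the Miller
iteration strongly preserves $\U$. At successors we apply
Proposition~\ref{prop:step} to the ultrafilter generated by $\U$, and
at limits we apply Proposition~\ref{prop:limit}. By CH, the ground model
has a selective, hence quasi-selective, ultrafilter $\U$.

The absence of selective ultrafilters from the Miller model is known;
we recall the reason. In this model $\mathfrak d=\aleph_2$ and any two
ultrafilters are nearly coherent (\cite{BS89}; see also
\cite[Section~11.9]{Bla10}). So each ultrafilter has an image under an
interval map which is generated by $|\U|=\aleph_1$ sets. A selective
ultrafilter is \emph{rapid}, i.e., the enumerations of its members form
a dominating family. Images of rapid ultrafilters under interval maps
are rapid, and a rapid ultrafilter needs at least $\mathfrak d$
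generators. Hence there is no rapid ultrafilter.
\end{proof}

\begin{cor}
In the Miller model, every ultrafilter has a quasi-selective image under
some interval map.
\end{cor}

\begin{proof}
Every ultrafilter is nearly coherent with a quasi-selective one, say
$\V$. So it suffices to see that $\pi(\V)$ is quasi-selective for every
interval map $\pi$. If $f\in\B$, then $f\circ\pi\in\B$ is nondecreasing
on some $A\in\V$, and $f$ is nondecreasing on $\pi[A]\in\pi(\V)$.
\end{proof}

\section{P-points and near coherence}\label{sec:killing}

We now turn to the second implication of (\ref{eq:chain}). In this
section we show that the P-points can be confined to one prescribed
near coherence class. Let $\Lambda$ be the set of ordinals below
$\omega_2$ of cofinality $\omega_1$.

\begin{thm}\label{thm:oneclass}
Assume CH and $\diamondsuit(\Lambda)$, and let $\W$ be a P-point. There
is a proper, bounding, cardinal preserving forcing extension in which
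$\W$ generates a P-point, and every P-point is nearly coherent with
that one.
\end{thm}

The forcing below is a version of \textsc{Shelah}'s tree forcing from
\cite[Chapter~XVIII, \S4]{She98}, and Lemma~\ref{lem:kill} is his
argument for destroying a P-point. We give all proofs because the
ultrafilter that we have to preserve is not selective.

\begin{defn}
Let $\U$ be a P-point. Consider non-empty trees $p$ without terminal
nodes which consist of finite sequences $t$ with $t(n)\in 2^n$ for all
$n<|t|$. For $k\le n$, say that level $n$ is \emph{$k$-full} in $p$ iff
for every $t\in p$ of length $n$ and every $\sigma\in2^k$ there is
$\tau\in2^n$ such that $\tau\rest k=\sigma$ and $t^\frown\tau\in p$.
Let $F_k(p)$ be the set of $k$-full levels. The forcing $\QQ(\U)$
consists of those $p$ with $F_k(p)\in\U$ for all $k$, ordered by
inclusion.
\end{defn}

Write $q\le_np$ iff $q\le p$ and both have the same nodes of length $n$.
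If $p$ is a condition, then so is $p[t]$ for every $t\in p$. Moreover,
suppose that a condition $q_t\le p[t]$ is given for each of the finitely
many nodes $t\in p$ of length $n$. Then $q:=\bigcup_tq_t$ is a condition
with $q\le_np$, since $F_k(q)\supseteq\bigcap_tF_k(q_t)\sm n$.

\begin{lem}\label{lem:kill}
Let $\U$ be a P-point in $V$, let $G$ be $\QQ(\U)$-generic, and let
$V'$ be a forcing extension of $V[G]$ which is bounding over $V$. Then
no P-point of $V'$ contains $\U$.
\end{lem}

\begin{proof}
Let $r$ be the generic branch, so that $r(n)\in2^n$ for all $n$. Suppose
that $\V\supseteq\U$ is a P-point in $V'$. There is $X\in\V$ such that
for every $k$ the function $n\mapsto r(n)(k)$ is eventually constant on
$X$. Some $\varepsilon\in\{0,1\}$ is the eventual value for infinitely
many $k$. So for each $a$ there is $b>a$ such that
\begin{equation}\label{eq:const}
\text{for some }k\in[a,b):\quad r(n)(k)=\varepsilon
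\text{ for all }n\in X\sm b.
\end{equation}
This remains true if $b$ is increased. Since $V'$ is bounding over $V$,
there is a sequence $a_0<a_1<\cdots$ in $V$ such that
(\ref{eq:const}) holds for all pairs $(a,b)=(a_j,a_{j+1})$.

We work in $V$ for a moment. Given a condition $p$, use that $\U$ is a
P-point to find $B\in\U$ and $b_0<b_1<\cdots$ with
\[
b_j\ge a_{j+1},\qquad B\cap b_0=\emptyset,\qquad
B\sm b_j\subseteq F_{a_{j+1}}(p).
\]
Let $q$ consist of those $t\in p$ which satisfy
$t(n)(k)=1-\varepsilon$ whenever $n<|t|$,
$n\in B\cap[b_j,b_{j+1})$ and $k\in[a_j,a_{j+1})$. Such a level $n$ is
$a_{j+1}$-full in $p$, and therefore $a_j$-full in $q$. At the other
levels a node of $q$ keeps all its successors. Hence $q$ has no terminal
nodes and $B\subseteq^*F_k(q)$ for all $k$, so $q$ is a condition below
$p$.

By density, $G$ contains a condition $q$ of this form. With the
corresponding $B$ and $b_j$, pick $n\in X\cap B$, say
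$n\in[b_j,b_{j+1})$. Then $n\ge a_{j+1}$ and $r(n)(k)=1-\varepsilon$
for all $k\in[a_j,a_{j+1})$. This contradicts (\ref{eq:const}).
\end{proof}

To preserve a second ultrafilter we need some room between the two.

\begin{lem}\label{lem:gap}
Assume that $\U$ and $\W$ are not nearly coherent, and let $\pi$ be an
interval map. There are $C\in\pi(\U)$ and $D\in\pi(\W)$ with
$|c-d|\ge2$ for all $c\in C$ and $d\in D$.
\end{lem}

\begin{proof}
For $e\in\{0,1\}$ put $\sigma_e(j):=\lfloor(j+e)/2\rfloor$. As
$\sigma_e\circ\pi$ is an interval map, there are disjoint sets
$C_e\in\sigma_e(\pi(\U))$ and $D_e\in\sigma_e(\pi(\W))$. Put
$C:=\sigma_0\inv[C_0]\cap\sigma_1\inv[C_1]$ and
$D:=\sigma_0\inv[D_0]\cap\sigma_1\inv[D_1]$. These sets work, because
$|c-d|\le1$ implies $\sigma_e(c)=\sigma_e(d)$ for some $e$.
\end{proof}

\begin{lem}\label{lem:fusion}
Let $\U$ and $\W$ be P-points which are not nearly coherent. Then
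$\QQ(\U)$ is proper and bounding, and it preserves $\W$.
\end{lem}

\begin{proof}
Let $\dot X$ be a name for a subset of $\omega$. Call
$Z\subseteq\omega$ \emph{feasible} for a condition $q$ iff for every $n$
some extension of $q$ forces $Z\cap n\subseteq\dot X$. We will prove the
following statement.
\begin{itemize}
\item[$(*)$] Assume that every $q\le p$ has a feasible set in $\W$, and
let $N$ contain $\U$, $\W$, $p$ and $\dot X$. Then there are $q\le p$
and $Y\in\W$ such that $q\Vdash Y\subseteq\dot X$, and for every open
dense $E\in N$ a finite subset of $E\cap N$ is predense below $q$.
\end{itemize}

This suffices. With $\dot X=\check\omega$, the assumption of $(*)$ is
trivially true and its conclusion shows that $\QQ(\U)$ is proper and
bounding. Now let $\dot X$ and $p$ be arbitrary. Below any $q$, a
decreasing sequence of conditions deciding the initial segments of
$\dot X$ yields a set $Z$ which is feasible for $q$, and whose
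complement is feasible for $q$ with respect to $\omega\sm\dot X$. If
some $p'\le p$ has no feasible set in $\W$, then neither has any
$q\le p'$, and the assumption of $(*)$ holds for $p'$ and
$\omega\sm\dot X$. In either case some extension of $p$ forces $\dot X$
or its complement to contain a member of $\W$.

To prove $(*)$, enumerate the open dense sets in $N$ as
$E_0,E_1,\dots$. For $q\le p$ in $N$ and $n\in\omega$ choose
$Z(q,n)\in\W\cap N$ feasible for all $q[t]$ with $|t|=n$. This is
possible as there are finitely many such $t$ and subsets of feasible
sets are feasible. For $n<n'$, by strengthening each $q[t]$ inside $N$
and taking the union, we get a condition $\Phi(q,n,n')\le_nq$ in $N$
such that
\begin{itemize}
\item[(a)] $\Phi(q,n,n')\Vdash Z(q,n)\cap n'\subseteq\dot X$;
\item[(b)] $\Phi(q,n,n')[t]\in E_0\cap\dots\cap E_n$ for all $t\in q$
of length $n$.
\end{itemize}

Take $A\in\U$ almost contained in all members of $\U\cap N$, and
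$B\in\W$ almost contained in all members of $\W\cap N$. We define
numbers $n_j$ and finite sets $R_j\subseteq N$ of conditions below $p$.
Start with $n_0:=0$ and $R_0:=\{p\}$. Put
\[
R_{j+1}:=R_j\cup\{\Phi(q,n_i,n_j):q\in R_j,\ i<j\},
\]
and choose $n_{j+1}>n_j$ so large that
\begin{equation}\label{eq:large}
A\sm n_{j+1}\subseteq F_j(q)\quad\text{and}\quad
B\sm n_{j+1}\subseteq Z(q,n_j)\qquad\text{for all }q\in R_{j+1}.
\end{equation}

Let $\pi$ be the interval map with blocks $[n_j,n_{j+1})$, and take $C$
and $D$ from Lemma~\ref{lem:gap}, with $0\notin D$. The elements of $C$
cut $D$ into non-empty finite pieces $D^0<D^1<\cdots$. Put
$i_m:=\min D^m-1$ and $j_m:=\max D^m+1$. Then
$i_0<j_0<i_1<j_1<\cdots$, and, in terms of open intervals,
\begin{equation}\label{eq:cover}
D\subseteq\bigcup_m\,(i_m,j_m),\qquad
C\subseteq^*\bigcup_m\,(j_m,i_{m+1}).
\end{equation}
Define $q_0:=p$ and $q_{m+1}:=\Phi(q_m,n_{i_m},n_{j_m})$. Inductively,
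$q_m\in R_{i_m}$ and $q_{m+1}\in R_{j_m+1}\subseteq R_{i_{m+1}}$.
The tree $q:=\bigcap_mq_m$ has the same nodes of length at most
$n_{i_m}$ as $q_m$, for every $m$.

By (\ref{eq:large}), each level in $A\cap[n_{j_m+1},n_{i_{m+1}})$ is
$j_m$-full in $q_{m+1}$, and hence in $q$. With (\ref{eq:cover}) we get
$A\cap\pi\inv[C]\subseteq^*F_k(q)$ for all $k$. So $q$ is a condition.

Again by (\ref{eq:large}),
\[
B\cap[n_{i_m+1},n_{j_m})\subseteq Z(q_m,n_{i_m})\cap n_{j_m},
\]
and by (a) the condition $q_{m+1}$ forces this set into $\dot X$. Thus
$q$ forces that $Y:=B\cap\pi\inv[D]\in\W$ is contained in $\dot X$.
Finally, if $n_{i_m}\ge l$, then the finitely many conditions
$q_{m+1}[t]$ with $|t|=n_{i_m}$ lie in $E_l\cap N$ by (b), and they are
predense below $q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:oneclass}]
We define an iteration $(\PP_\alpha)_{\alpha\le\omega_2}$ and write
$V_\alpha$ for the extension by $\PP_\alpha$. All iterands will have
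size at most the continuum, so (F4) applies. In the usual way,
$\diamondsuit(\Lambda)$ provides $\PP_\alpha$-names for sets
$\U_\alpha\in V_\alpha$, $\alpha\in\Lambda$, with the following
property: for every family $\V\in V_{\omega_2}$ of subsets of $\omega$,
there are stationarily many $\alpha\in\Lambda$ with
$\V\cap V_\alpha=\U_\alpha$.

Inductively, $\W$ generates a P-point $\W_\alpha$ in $V_\alpha$. If
$\alpha\in\Lambda$ and, in $V_\alpha$, the set $\U_\alpha$ is a P-point
not nearly coherent with $\W_\alpha$, then we force with
$\QQ(\U_\alpha)$. Otherwise the iterand is trivial. By
Lemma~\ref{lem:fusion} and (F1)--(F4) the induction goes through, and
$\PP_{\omega_2}$ is proper, bounding and cardinal preserving.

Suppose that $\V$ is a P-point in $V_{\omega_2}$ which is not nearly
coherent with $\W_{\omega_2}$. By (F1), (F4) and a closure argument,
there is a club in $\omega_2$ such that for all $\alpha\in\Lambda$ in
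this club, every countable sequence of members of $\V$ which lies in
$V_\alpha$ has a pseudo-intersection in $\V\cap V_\alpha$. Pick such an
$\alpha$ with $\V\cap V_\alpha=\U_\alpha$. Then $\U_\alpha$ is a
P-point in $V_\alpha$. For each interval map $\pi\in V_\alpha$ there is
$B\in\W$ with $\pi[B]\notin\pi(\V)$, and this $B$ shows that
$\pi(\U_\alpha)\ne\pi(\W_\alpha)$. So we forced with $\QQ(\U_\alpha)$
at stage $\alpha$. The final model is bounding over the ground model,
hence over $V_\alpha$. Now $\V\supseteq\U_\alpha$ contradicts
Lemma~\ref{lem:kill}.
\end{proof}

\section{P-points without quasi-selective ultrafilters}\label{sec:noqs}

\begin{thm}\label{thm:noqs}
If ZFC is consistent, then it is consistent with ZFC that there is a
P-point generated by $\aleph_1$ sets, that $\mathfrak d=\aleph_1$, and
that there is no quasi-selective ultrafilter.
\end{thm}

We have to find a suitable $\W$ for Theorem~\ref{thm:oneclass}.
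Partition $\omega$ into the intervals $J_n:=[2^n-1,2^{n+1}-1)$, and call
a set a \emph{selector} iff it has at most one point in each $J_n$.
Define
\[
f_*(m):=\max J_n-m\qquad\text{for }m\in J_n.
\]
Then $f_*\in\B$, and $f_*$ is strictly decreasing on each $J_n$. So
$f_*$ can be nondecreasing only on selectors.

\begin{defn}
Given $h\in\omega^\omega$, an interval map is \emph{$h$-coarse} iff
each of its blocks $[a,b)$ satisfies $b\ge h(a)$. An ultrafilter $\W$ is
\emph{diffuse} iff for every $h\in\omega^\omega$ there is an $h$-coarse
interval map $\rho$ such that $\rho(\W)$ contains no selector.
\end{defn}

The next construction uses $F_\sigma$ filters as approximations to a
P-point, a technique found in \textsc{Laflamme}'s work \cite{Laf89}.

\begin{lem}\label{lem:diffuse}
Under CH there is a diffuse P-point.
\end{lem}

\begin{proof}
Identify the power set of $\omega$ with the compact space $2^\omega$.
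We build an increasing $\omega_1$-chain of proper $F_\sigma$ filters,
starting with the cofinite filter and taking unions at limit stages.

Let $\F=\bigcup_n\K_n$ be such a filter, where the $\K_n$ are compact
and increasing. If $\K$ is compact and all finite intersections from
$\F\cup\K$ are infinite, then $\F\cup\K$ generates a proper $F_\sigma$
filter, because intersection and union are continuous. Also, by
compactness, for all $X\in\F$ and $n,a\in\omega$ there is $b>a$ such
that every member of $\K_n$ meets $X\cap[a,b)$. We can therefore extend
$\F$ in each of the following ways.

First, given a set, we can add it or its complement.

Second, let $X_0\supseteq X_1\supseteq\cdots$ be in $\F$. Choose
$a_0<a_1<\cdots$ such that every member of $\K_n$ meets
$X_n\cap[a_n,a_{n+1})$. The union of these finite sets is almost
contained in each $X_n$ and has infinite intersection with each member
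of $\F$. So we can add it.

Third, let $h\in\omega^\omega$. Choose $0=a_0<a_1<\cdots$ such that
$a_{n+1}\ge h(a_n)$ and every member of $\K_n$ meets $[a_n,a_{n+1})$.
The interval map $\rho$ with these blocks is $h$-coarse, and $\rho[A]$
is cofinite for all $A\in\F$. No finite union of selectors is cofinite.
So we can add the compact family
$\{\omega\sm\rho\inv[S]:S\text{ is a selector}\}$.

By CH we can arrange that every set, every $h$, and every decreasing
sequence from a filter of the chain is treated at some stage. The union
of the chain is then a diffuse P-point.
\end{proof}

\begin{lem}\label{lem:far}
Let $\W$ be diffuse in $V$, and let $V'$ be a bounding extension in which
$\W$ generates an ultrafilter $\W'$. In $V'$, no quasi-selective
ultrafilter is nearly coherent with $\W'$.
\end{lem}

\begin{proof}
Suppose that in $V'$ we have $\pi(\V)=\pi(\W')$, where $\V$ is
quasi-selective and $\pi$ is an interval map. As $V'$ is bounding, there
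is $h\in V$ such that every interval $[a,h(a))$ contains a $\pi$-block.
In $V$, choose an $h$-coarse $\rho$ such that $\rho(\W)$ contains no
selector. Every $\rho$-block contains a $\pi$-block. It follows that
$\rho(n)\le\pi(n)$ for all $n$, and that a $\pi$-block meets at most two
$\rho$-blocks, which are then adjacent.

Let $X\in\W'$ be a set on which $\rho$ has constant parity. Then $\rho$
is constant on the intersection of $X$ with any $\pi$-block. So we can
define $\tau\in\B$ by $\tau(\pi(n)):=\rho(n)$ for $n\in X$, and
$\tau(m):=0$ for $m\notin\pi[X]$.

The function $f_*\circ\tau\circ\pi$ belongs to $\B$, hence is
nondecreasing on some $A\in\V$. It is then nondecreasing on
$\pi\inv[\pi[A]]$ as well, and this set lies in $\W'$. Pick $B\in\W$
with $B\subseteq X\cap\pi\inv[\pi[A]]$. On $B$ the function equals
$f_*\circ\rho$, so $f_*$ is nondecreasing on $\rho[B]$. Thus $\rho[B]$
is a selector in $\rho(\W)$, a contradiction.
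\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:noqs}]
Start in the constructible universe, where CH and
$\diamondsuit(\Lambda)$ hold. Take a diffuse P-point $\W$ from
Lemma~\ref{lem:diffuse} and pass to the extension given by
Theorem~\ref{thm:oneclass}. There $\mathfrak d=\aleph_1$, since the
extension is bounding, and the $\aleph_1$ members of $\W$ generate a
P-point. A quasi-selective ultrafilter would be a P-point, hence nearly
coherent with the one generated by $\W$. Lemma~\ref{lem:far} excludes
this.
\end{proof}

By the equivalence from \cite{BDF12} quoted in the introduction,
Theorems~\ref{thm:miller} and~\ref{thm:noqs} have the following
consequence.

\begin{cor}
If ZFC is consistent, then it proves neither that the existence of a
P-point yields an asymptotic numerosity, nor that the existence of an
asymptotic numerosity yields a selective ultrafilter.
\end{cor}

\section{Open problems}\label{sec:problems}

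The equation $\mathfrak d=\mathfrak c$ implies that P-points exist (see
\cite{Bla10}). It holds in the Miller model, whereas our method of
destroying quasi-selective ultrafilters depends on not adding unbounded
reals.

\begin{prob}
Does $\mathfrak d=\mathfrak c$ imply that there is a quasi-selective
ultrafilter? Is there one in the Laver model, or in the Mathias model?
\end{prob}

The quasi-selective ultrafilters of the Miller model are not rapid.

\begin{prob}
Is it consistent that there is a rapid quasi-selective ultrafilter but
no selective ultrafilter?
\end{prob}

\begin{prob}
If a proper forcing preserves a quasi-selective ultrafilter, must it
preserve it strongly?
\end{prob}

\end{document}
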